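\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,framed}
\definecolor{shadecolor}{gray}{0.93}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\title{Non-Existence of Competitive Equilibria for Nearly All Budgets\\
and a $2/3$ Guarantee for Two Additive Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study competitive equilibria in Fisher markets with indivisible goods and additive valuations. An equilibrium can fail to exist at particular budgets, and a standard remedy is to draw the budgets at random. We show that this remedy guarantees nothing once there are three agents. For every $n\ge3$, every $\varepsilon>0$ and every probability distribution over budget vectors, some market with $n$ identical additive agents has an equilibrium with probability at most $\varepsilon$. The market consists of random goods padded with identical dummy goods. We also prove two existence results. Every market with two additive agents has an equilibrium for at least two thirds of all budgets. For any number of agents, when goods are small, a slight random perturbation of the valuations yields, with high probability, an equilibrium for all budgets bounded away from zero.
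\end{abstract}

\section{Introduction}

Markets with artificial currency are a classical way to divide a set $M$ of $m$ goods among a set $N$ of $n$ agents. Each agent receives a budget that represents her entitlement. A \emph{competitive equilibrium} (CE) consists of prices and an allocation of all goods in which every agent holds a best bundle among those she can afford. With divisible goods, equilibria exist under mild assumptions and have strong fairness and efficiency properties~\cite{EG59,Var74}. We consider indivisible goods and additive valuations.

Here an equilibrium may fail to exist. If two agents with equal budgets want a single good, then either both can afford it or neither can. This failure disappears as soon as the budgets differ. Budish~\cite{Bud11} therefore proposed to perturb equal budgets slightly, and proved that approximate equilibria then exist. Babaioff, Nisan and Talgam-Cohen~\cite{BNT21} proposed to seek exact equilibria for \emph{generic} budgets, that is, outside a set of measure zero. They proved generic existence for two additive agents whose valuations are identical or whose budgets are almost equal. Their simulations suggested that existence may be common more generally.

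Little is known beyond two agents. Babaioff et al.\ ask whether almost equal budgets suffice for $n>2$ additive agents~\cite[Open Problem~1]{BNT21}. Segal-Halevi~\cite{Seg20} found a market with four additive agents in which a set of budgets of positive measure admits no equilibrium, and left the case of three agents open. An example of this kind shows that random budgets can fail. It does not show that they fail often, and it says nothing about budgets drawn from another region. The basic question behind this line of work is thus the following.

\begin{shaded}\noindent\textbf{Question 1. }
\textit{Is the non-existence of equilibrium an exceptional event? Is there any way to randomize the budgets that gives every additive market an equilibrium with probability bounded away from zero?}
\end{shaded}

A negative answer would still leave the experimental evidence to be explained.

\begin{shaded}\noindent\textbf{Question 2. }
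\textit{Which additive markets have an equilibrium for most budgets?}
\end{shaded}

\subsection{Our Results}

We settle Question~1 for every number of agents: the answer is negative for $n\ge3$ and positive for $n=2$. We also give a broad sufficient condition for Question~2.

\paragraph{Nonexistence for Nearly All Budgets.}
Our main result defeats every distribution over budgets, even when all agents have the same valuation.

\medskip\noindent
\textbf{Result 1 (Theorem~\ref{thm:main}).}
\textit{For every $n\ge3$, every $\varepsilon>0$ and every distribution over budget vectors, there is a market with identical additive valuations in which a CE exists with probability at most $\varepsilon$.}
\medskip

For the uniform distribution, the market has $O_n(\varepsilon^{-1}\log\varepsilon^{-1})$ goods of $O_n(\log\varepsilon^{-1})$ types. Polynomially many goods in $1/\varepsilon$ are necessary (Remark~\ref{rem:size}). The proof also shows that \emph{every} budget vector has a neighborhood on which some market has no equilibrium (Corollary~\ref{cor:local}). The open questions above, on almost equal budgets and on three agents, are special cases.

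We build on the padding technique that Bei, Lin, Liu, Luan and Tao~\cite{BLLLT26} used to transfer the nonexistence of pairwise maximin share allocations from chores to goods. They add many identical dummy goods, so that any subset of the original items can be completed to a bundle of a prescribed size. We complete subsets to bundles of a prescribed \emph{value}. After padding, only the fractional part of the value of a subset matters, whatever the budgets are. The dummy goods also provide a unit against which all other prices can be measured.

\paragraph{A Guarantee for Two Agents.}
Three agents are needed for Result~1, even if the valuations may differ.

\medskip\noindent
\textbf{Result 2 (Theorem~\ref{thm:two}).}
\textit{Every market with two additive agents has a CE for at least two thirds of all budget vectors.}
\medskip

\paragraph{Perturbing the Valuations.}
For more agents, random valuations achieve what random budgets cannot.

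\medskip\noindent
\textbf{Result 3 (Theorem~\ref{thm:smooth}).}
\textit{Suppose that no good carries more than a $\beta$ fraction of any agent's total value. After an independent multiplicative perturbation of each value, of relative size $O(n^2\beta/\eta^2)$, with high probability a CE exists for all budget vectors whose entries are at least $\eta$.}

\subsection{Related Work}

\paragraph{Equilibria with Generic Budgets.}
For monotone preferences, generic existence can fail with two agents and five goods~\cite{BNT19}, and with three agents and four goods~\cite{Seg20}. For additive preferences, it holds with three agents and four goods, and fails with four agents and four goods~\cite{Seg20}. We know of no earlier result showing that the budgets without an equilibrium can make up nearly the whole simplex. The prices in our two-agent proof belong to the approach of~\cite{BNT21}, which builds prices from the valuations and compares neighboring Pareto optimal allocations.

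\paragraph{Changing the Budgets.}
Barman and Krishnamurthy~\cite{BK19} round a fractional equilibrium and obtain an exact CE after changing each budget by at most the largest equilibrium price. Their changes depend on the valuations, and Result~1 shows that some such dependence is unavoidable. Our proof of Result~3 also rounds a fractional equilibrium, but then adjusts the prices and keeps the budgets. The approximate equilibria of Budish~\cite{Bud11} relax market clearing. For the complexity of exact and approximate equilibria, see~\cite{BHM15,OPR16}.

\paragraph{Averaging and Random Subset Sums.}
Finding an affordable bundle by averaging over a family of bundles is the idea behind the $\ell$-out-of-$d$ maximin share~\cite{BNT21} and the AnyPrice share~\cite{BEF21}. Those notions treat one agent at a time, whereas we average over all agents jointly. Our probabilistic estimates are moment arguments of the kind used for number partitioning~\cite{KKLO86} and for subset-sum hashing~\cite{IN96}.

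\section{Preliminaries}

Let $N=\{1,\dots,n\}$, and let $M$ be a nonempty finite set of goods. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R_{\ge0}$. For a vector $x$ indexed by goods, we write $x(S)=\sum_{g\in S}x_g$. An allocation $X=(X_1,\dots,X_n)$ is a partition of $M$.

\paragraph{Budgets and Equilibria.}
We normalize budgets to sum to one, and put
\[
\Delta=\Bigl\{b\in\mathbb R_{>0}^n:\sum_i b_i=1\Bigr\},\qquad
\Delta_\eta=\{b\in\Delta: b_i\ge\eta\text{ for all }i\}.
\]
An allocation $X$ and prices $p\in\mathbb R_{\ge0}^M$ form a CE for $b\in\Delta$ if, for every agent $i$,
\[
p(X_i)\le b_i,\qquad\text{and}\qquad p(S)>b_i\ \text{ whenever }v_i(S)>v_i(X_i).
\]
Agents need not spend their whole budgets, and identical goods may have different prices. We write $\cE\subseteq\Delta$ for the set of budgets for which a given market has a CE. The equilibrium conditions in this paper are semialgebraic in the values and budgets, so all sets and events below are measurable.

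\paragraph{Approximate Equilibria.}
To make our impossibility result robust, we rule out a weaker notion. Let all agents have the valuation $v$, and let $\delta>0$. We call $(X,p)$ a \emph{$\delta$-equilibrium} for $b$ if there is $b'\in\Delta$ such that, for every agent $i$,
\begin{equation}\label{eq:approx}
|b'_i-b_i|\le\frac{\delta}{v(M)},\qquad p(X_i)\le b'_i,\qquad\text{and}\qquad
p(S)>b'_i\ \text{ whenever }v(S)>v(X_i)+2\delta.
\end{equation}
Since all goods are allocated, $p(M)\le1$. Every CE for $b$ is a $\delta$-equilibrium for $b$. So is every CE for budgets $b'$ as in~\eqref{eq:approx} and valuations $v_i$ that satisfy $|v_i(S)-v(S)|\le\delta$ for all $i$ and $S$.

\section{Main Impossibility Result}\label{sec:main}

This section proves that no distribution over budgets works for all markets.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $0<\varepsilon\le1/2$, and let $\cD$ be a probability distribution on $\Delta$. There is a market in which all $n$ agents have the same positive additive valuation and
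\[
\Pr_{b\sim\cD}[\,b\in\cE\,]\le\varepsilon.
\]
The bound persists under all sufficiently small perturbations of the agents' valuations. If $\cD$ is uniform, the market can be chosen with $O_n(\varepsilon^{-1}\log\varepsilon^{-1})$ goods of $O_n(\log\varepsilon^{-1})$ types.
\end{theorem}

\subsection{Proof Approach and Basic Observations}

Fix $n\ge3$, and let $k\ge3n$ be a multiple of $n$.

\paragraph{The padded market.}
The random market $\cM(k,D)$ has two kinds of goods, and all agents share one valuation $v$.
\begin{itemize}
\item There is a set $C$ of $k$ \emph{core goods}. Their values $r_g$ are independent and uniform on $[0,1)$.
\item There are $D$ \emph{dummy goods}, each of value $1$.
\end{itemize}
We write $V=v(M)=D+r(C)$. We use the constants
\[
A=20n^3k,\qquad h=\frac1n\ln n+\frac{n-1}{n}\ln\frac{n}{n-1},\qquad Q=\binom{k}{k/n}\ge\frac{e^{hk}}{k+1}.
\]

\paragraph{High-level idea.}
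A single agent can choose among $Q$ sets of $k/n$ core goods. The fractional parts of their values are spread around the unit circle at spacing about $e^{-hk}$. By adding dummy goods, she can therefore build many bundles whose values match a given target to roughly this precision. We show that this flexibility forces equilibrium prices to be almost proportional to values. Every agent must then receive almost exactly her proportional share $b_iV$.

The agents together are less flexible. The core has only $n^k$ partitions, and one of them must meet $n-1$ independent targets at once. A precision finer than $n^{-k/(n-1)}$ is out of reach. For three or more agents, there is a gap between the two precisions.

\begin{lemma}[Entropy gap]\label{lem:entropy}
For every $n\ge3$, we have $h>\frac{\ln n}{n-1}$.
\end{lemma}
\begin{proof}
Since $\ln\frac n{n-1}\ge\frac1n$, we have
\[
n(n-1)\Bigl(h-\frac{\ln n}{n-1}\Bigr)=(n-1)^2\ln\frac{n}{n-1}-\ln n\ge n-2+\frac1n-\ln n.
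\]
The last expression is positive at $n=3$ and increases with $n$.
\end{proof}

For $n=2$ the two quantities are equal, which agrees with the existence theorem of~\cite{BNT21} for two identical agents. For $n\ge3$, we set
\[
\theta=\frac12\Bigl(h+\frac{\ln n}{n-1}\Bigr),\qquad
c=\frac13\min\{h-\theta,\ (n-1)\theta-\ln n,\ \theta\},\qquad
J=\Bigl\lceil\frac{\theta k}{\ln2}\Bigr\rceil,\qquad \delta=2^{-J}.
\]
Thus $c>0$ depends only on $n$, and $\frac12e^{-\theta k}<\delta\le e^{-\theta k}$. Most of this section is devoted to the following statement about one fixed budget vector.

\begin{theorem}\label{thm:random}
For every $n\ge3$, the following holds for all sufficiently large multiples $k$ of $n$. Let $e^{-ck}\le\eta\le1/n$, let $D\ge21n^3k/\eta$, and let $b\in\Delta_\eta$. Then $\cM(k,D)$ has a $\delta$-equilibrium for $b$ with probability at most $e^{-ck}$.
\end{theorem}

Our targets depend on $V$, so we will condition on its fractional part. Let $\xi=r(C)\bmod1$.

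\begin{lemma}[Independence]\label{lem:indep}
For every $z\in C$, the variables $\xi$ and $(r_g)_{g\in C\setminus\{z\}}$ are independent and uniform on $[0,1)$.
\end{lemma}
\begin{proof}
Given all values other than $r_z$, the variable $\xi$ is a cyclic shift of $r_z$, and hence is uniform.
\end{proof}

\subsection{Rich Windows and Padding}

Let $\cF_0$ be the family of all subsets of $C$ of size $k/n$. For $g\in C$, let
\[
\cF_g^+=\{S\cup\{g\}:S\in\cF_0\},\qquad \cF_g^-=\{S\setminus\{g\}:S\in\cF_0\}.
\]
We call these $2k+1$ families the \emph{test families}. The maps $S\mapsto S\cup\{g\}$ and $S\mapsto S\setminus\{g\}$ are injective on $\cF_0$, so each test family has $Q$ members.

For a nonempty family $\cF$, let $q_g(\cF)$ be the fraction of its members that contain $g$. All coordinates of $q(\cF_0)$ equal $1/n$. The same is true of $q(\cF_g^+)$ and $q(\cF_g^-)$, except that $q_g(\cF_g^+)=1$ and $q_g(\cF_g^-)=0$.

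A \emph{window} is an interval $W=(a,a+w]$ with $0<w\le1/2$. For a test family $\cF$, let
\[
\cF[W]=\{S\in\cF:r(S)\in W+\Z\}.
\]
The window $W$ is \emph{rich} if, for every test family $\cF$, the family $\cF[W]$ is nonempty and
\[
|q_g(\cF[W])-q_g(\cF)|\le\frac1{2n^2k}\qquad\text{for every }g\in C.
\]

\begin{lemma}[Windows are rich]\label{lem:rich}
Let $W$ be a window of width $w$ whose position depends only on $\xi$. Then $W$ fails to be rich with probability at most $384n^4k^4/(wQ)$.
\end{lemma}
\begin{proof}
Condition on $\xi$, and fix a test family $\cF$. Its members are nonempty and have at most $k/n+1$ elements. Let $S,S'\in\cF$ be distinct, say with $g\in S'\setminus S$. Since $2k/n+2<k$, some core good lies outside $S\cup S'$. By Lemma~\ref{lem:indep}, the values in $S\cup S'$ are independent and uniform. Hence $r(S)\bmod1$ is uniform, and $r(S')\bmod1$ is uniform given all values in $S$. The events $r(S)\in W+\Z$, for $S\in\cF$, are therefore pairwise independent, and each has probability $w$.

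Let $Z=|\cF[W]|$, and let $Z_g$ count the members of $\cF[W]$ that contain $g$. Their means are $wQ$ and $q_g(\cF)wQ$, and their variances are at most $wQ$. Put $\gamma=1/(8n^2k)$. By Chebyshev's inequality, each of these $k+1$ variables differs from its mean by more than $\gamma wQ$ with probability at most $1/(\gamma^2wQ)$. If none of them does, then $Z>0$ and
\[
\Bigl|\frac{Z_g}{Z}-q_g(\cF)\Bigr|=\frac{|Z_g-q_g(\cF)Z|}{Z}\le\frac{2\gamma}{1-\gamma}\le4\gamma=\frac1{2n^2k}.
\]
A union bound over $(2k+1)(k+1)\le6k^2$ variables gives the claim.
\end{proof}

We next turn rich windows into cheap bundles. Given prices $p$, let $\lambda\ge0$ be the average price of a dummy good. Define the \emph{distortion} of the core prices by
\[
d_g=p_g-\lambda r_g\quad(g\in C),\qquad \|d\|=\max_{g\in C}|d_g|.
\]
Then
\begin{equation}\label{eq:total}
p(M)=\lambda V+d(C).
\end{equation}

\begin{lemma}[Padding]\label{lem:padding}
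Let $W=(a,a+w]\subseteq[k,D]$ be a rich window, and let $\cF$ be a test family. For all prices $p$, there is a bundle $Y\subseteq M$ with $v(Y)\in W$ and
\[
p(Y)\le\lambda(a+w)+\langle q(\cF),d\rangle+\frac{\|d\|}{2n^2}.
\]
\end{lemma}
\begin{proof}
The average of $d(S)$ over $S\in\cF[W]$ is $\langle q(\cF[W]),d\rangle$. By richness, some $S\in\cF[W]$ therefore satisfies $d(S)\le\langle q(\cF),d\rangle+\|d\|/(2n^2)$. Choose an integer $t$ with $r(S)+t\in W$. Since $0\le r(S)\le k$ and $W\subseteq[k,D]$, we have $0\le t\le D$. Let $Y$ consist of $S$ and the $t$ cheapest dummy goods, which together cost at most $\lambda t$. Then $v(Y)\in W$ and $p(Y)\le p(S)+\lambda t=\lambda v(Y)+d(S)$.
\end{proof}

\subsection{Equilibrium Bundles Are Almost Proportional}

This subsection is deterministic. Fix the core values, a budget vector $b\in\Delta_\eta$, and $D\ge21n^3k/\eta$. The \emph{relevant windows} are
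\begin{equation}\label{eq:windows}
\bigl(b_iV+\ell w,\ b_iV+(\ell+1)w\bigr],\qquad
i\in N,\quad w\in\{2^{-1},\dots,2^{-J}\},\quad \ell\in\Z,\quad|\ell|\le2A+3.
\end{equation}
Each of them lies within distance $A+2$ of $b_iV$. Moreover, $\eta D\le b_iV\le D+k-\eta D$ and $\eta D\ge k+A+2$. Hence every relevant window is contained in $[k,D]$.

\begin{proposition}\label{prop:rigid}
Suppose that all relevant windows are rich. Then every $\delta$-equilibrium $(X,p)$ for $b$ satisfies
\[
|v(X_i)-b_iV|\le A\delta\qquad\text{for every }i\in N.
\]
\end{proposition}
\begin{proof}
Let $b'$ be as in~\eqref{eq:approx}, and put $x_i=v(X_i)-b_iV$. Since $\sum_ix_i=0$, for every $s\ge0$ we have
\begin{equation}\label{eq:onesided}
x_i\ge-s\ \text{ for all }i\qquad\Longrightarrow\qquad|x_i|\le ns\ \text{ for all }i.
\end{equation}
We prove that $\max_i|x_i|\le A2^{-j}$ for $j=0,\dots,J$, by induction on $j$.

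The $\lfloor b'_iD\rfloor$ cheapest dummy goods cost at most $b'_i\lambda D\le b'_ip(M)\le b'_i$, so agent $i$ can afford them. Thus
\[
v(X_i)\ge b'_iD-1-2\delta\ge b'_iV-k-1-2\delta\ge b_iV-k-4.
\]
By~\eqref{eq:onesided}, $\max_i|x_i|\le n(k+4)\le A$, which is the case $j=0$.

Now let $1\le j\le J$ and $w=2^{-j}\ge\delta$, and assume that $\max_i|x_i|\le2Aw$.

\medskip\noindent\textbf{Step 1: The distortion is small.}
For each agent $i$, let $\ell_i=\lceil(x_i+2\delta)/w\rceil$ and $a_i=b_iV+\ell_iw$. Then $|\ell_i|\le2A+3$, so the window $W_i=(a_i,a_i+w]$ is relevant. Also,
\begin{equation}\label{eq:above}
v(X_i)+2\delta\le a_i\qquad\text{and}\qquad a_i+w\le v(X_i)+4w.
\end{equation}
Choose $g\in C$ with $|d_g|=\|d\|$. Assign to agent $1$ the family $\cF_g^-$ if $d_g\ge0$, and the family $\cF_g^+$ otherwise. Assign $\cF_0$ to all other agents. The $n$ corresponding vectors $q^1,\dots,q^n$ sum to $1$ on every coordinate other than $g$. On coordinate $g$, they sum to $1-1/n$ in the first case and to $2-1/n$ in the second. In both cases,
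\[
\sum_i\langle q^i,d\rangle\le d(C)-\frac{\|d\|}{n}.
\]
Apply Lemma~\ref{lem:padding} to $W_i$ and the family of agent $i$, and call the resulting bundle $Y_i$. These bundles need not be disjoint. By~\eqref{eq:above}, we have $v(Y_i)>v(X_i)+2\delta$, and hence $p(Y_i)>b'_i$. Summing over the agents and using~\eqref{eq:total} and~\eqref{eq:above}, we obtain
\[
p(M)\le1<\sum_ip(Y_i)\le\lambda(V+4nw)+d(C)-\frac{\|d\|}{n}+\frac{\|d\|}{2n}
=p(M)+4n\lambda w-\frac{\|d\|}{2n}.
\]
Therefore
\begin{equation}\label{eq:distortion}
\|d\|\le8n^2\lambda w.
\end{equation}

\medskip\noindent\textbf{Step 2: Every agent can afford almost her proportional share.}
Let $R=16n^2k$, so that $2k\|d\|\le\lambda Rw$ by~\eqref{eq:distortion}. Fix an agent $i$. Apply Lemma~\ref{lem:padding} to $\cF_0$ and the relevant window with $\ell=-(R+2)$. This gives a bundle $Y$ with $v(Y)>b_iV-(R+2)w$ and
\[
p(Y)\le\lambda\bigl(b_iV-(R+1)w\bigr)+\frac{d(C)}n+\frac{\|d\|}{2n^2}
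\le\lambda\bigl(b_iV-(R+1)w\bigr)+k\|d\|
\le\lambda(b_iV-w)-k\|d\|.
\]
On the other hand, by~\eqref{eq:total} and~\eqref{eq:approx},
\[
b'_i\ge b'_ip(M)\ge\lambda b'_iV-k\|d\|\ge\lambda(b_iV-w)-k\|d\|.
\]
So agent $i$ can afford $Y$, and $v(X_i)\ge v(Y)-2\delta\ge b_iV-(R+4)w$. By~\eqref{eq:onesided}, we conclude that $\max_i|x_i|\le n(R+4)w\le Aw$. This completes the induction.
\end{proof}

Step~1 is where the padding matters most. Each agent uses each core good with frequency about $1/n$, regardless of her budget, and the dummy goods make up the difference. This is why one market can defeat very unequal budgets as well as almost equal ones.

\subsection{Counting Partitions of the Core}

It remains to show that the allocations required by Proposition~\ref{prop:rigid} are unlikely to exist.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We have $V=D+j+\xi$ for some $j\in\{0,\dots,k-1\}$. For each such $j$, put $V_j=D+j+\xi$, which depends only on $\xi$. Consider the following events.
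\begin{itemize}
\item $B_1(j)$: some window in~\eqref{eq:windows}, with $V_j$ in place of $V$, is not rich.
\item $B_2(j)$: some $b_iV_j$ is within distance $A\delta$ of an integer.
\item $B_3(j)$: some partition $(C_1,\dots,C_n)$ of $C$ into nonempty parts satisfies $r(C_i)\in b_iV_j+[-A\delta,A\delta]+\Z$ for all $i$.
\end{itemize}
Suppose that a $\delta$-equilibrium $(X,p)$ for $b$ exists, and take $j$ with $V=V_j$. If $B_1(j)$ does not occur, then Proposition~\ref{prop:rigid} applies. Dummy goods have integer values, so the sets $C_i=X_i\cap C$ satisfy $r(C_i)\in b_iV_j+[-A\delta,A\delta]+\Z$. If some $C_i$ is empty, then $B_2(j)$ occurs, and otherwise $B_3(j)$ occurs. It thus suffices to bound the probabilities of these $3k$ events.

There are $nJ(4A+7)$ windows in~\eqref{eq:windows}, each of width at least $\delta$. Lemma~\ref{lem:rich} gives
\[
\Pr[B_1(j)]\le nJ(4A+7)\cdot\frac{384n^4k^4}{\delta Q}\le\operatorname{poly}(k)\,e^{-(h-\theta)k}.
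\]
Here and below, the polynomials depend only on $n$.

Each $b_iV_j$ is uniform on an interval of length $b_i\in[\eta,1)$. Within such an interval, the points at distance at most $A\delta$ from an integer have measure at most $2A\delta$. Hence
\[
\Pr[B_2(j)]\le\frac{2nA\delta}{\eta}\le\operatorname{poly}(k)\,e^{-(\theta-c)k}.
\]

Finally, fix a partition of $C$ into nonempty parts, and condition on $\xi$. Apply Lemma~\ref{lem:indep} with some $z\in C_n$. It shows that $r(C_1),\dots,r(C_{n-1})$ are independent and uniform modulo $1$. Since there are at most $n^k$ partitions,
\[
\Pr[B_3(j)]\le n^k(2A\delta)^{n-1}\le\operatorname{poly}(k)\,e^{-((n-1)\theta-\ln n)k}.
\]
By the choice of $c$, each of the three bounds is at most $\operatorname{poly}(k)\,e^{-2ck}$. Their sum over all $j$ is at most $e^{-ck}$ once $k$ exceeds a threshold that depends only on $n$.
\end{proof}

\subsection{Extension to Arbitrary Distributions}

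The market $\cM(k,D)$ does not depend on $b$, so we can now average over the budgets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\Delta_\eta$ increase to $\Delta$ as $\eta$ decreases to $0$. Choose $0<\eta\le1/n$ with $\cD(\Delta\setminus\Delta_\eta)\le\varepsilon/2$. Let $k$ be the smallest multiple of $n$ for which Theorem~\ref{thm:random} applies and $e^{-ck}\le\min\{\eta,\varepsilon/2\}$. Let $D=\lceil21n^3k/\eta\rceil$.

Draw $b\sim\cD$ independently of the market $\cM(k,D)$. A $\delta$-equilibrium for $b$ then exists with probability at most $\varepsilon/2+e^{-ck}\le\varepsilon$. By Fubini's theorem, there are positive core values for which the probability over $b$ alone is at most $\varepsilon$. Now replace $v$ by any valuations $v_i$ with $|v_i(S)-v(S)|\le\delta$ for all $i$ and $S$. Every CE of the new market is a $\delta$-equilibrium of the old one, so the bound holds for the new market too.

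If $\cD$ is uniform, then $\Pr[b_i<\eta]=1-(1-\eta)^{n-1}\le n\eta$, and we may take $\eta=\varepsilon/(2n^2)$. This gives $k=O_n(\log\varepsilon^{-1})$ and $D=O_n(\varepsilon^{-1}\log\varepsilon^{-1})$. The goods have at most $k+1$ types.
\end{proof}

Since small perturbations are allowed, the theorem also holds for agents who have no ties between bundles. Applying Theorem~\ref{thm:random} to a single budget vector gives a local statement.

\begin{corollary}\label{cor:local}
For every $n\ge3$ and every $b\in\Delta$, some market with identical additive valuations has no CE for any budget vector in a neighborhood of $b$.
\end{corollary}
\begin{proof}
Take $\eta=\min_ib_i$ and $k$ large. By Theorem~\ref{thm:random}, some realization of $\cM(k,D)$ has no $\delta$-equilibrium for $b$. It then has no CE for any $b'\in\Delta$ with $\max_i|b'_i-b_i|\le\delta/V$.
\end{proof}

\begin{remark}\label{rem:size}
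The probability in Theorem~\ref{thm:main} cannot be made zero for the uniform distribution. Consider any market with $m$ goods, and suppose that $b_i<1/(m+n)$ for all $i\ge2$. Give everything to agent $1$, and price every good at $b_1/m>1/(m+n)$. This is a CE. Such budgets have probability $(n-1)!/(m+n)^{n-1}$. Reaching probability $\varepsilon$ therefore requires $\Omega_n(\varepsilon^{-1/(n-1)})$ goods.
\end{remark}

\section{Existence of Equilibria for Most Budgets}

The markets of Section~\ref{sec:main} have at least three agents, and these agents have nearly identical valuations. We now show that equilibria are common when there are only two agents, and when the valuations are slightly perturbed.

\subsection{Two Agents}

\begin{theorem}\label{thm:two}
In every market with two additive agents, the set $\{b\in(0,1):(b,1-b)\in\cE\}$ has measure at least $2/3$.
\end{theorem}

We may assume that the valuations are positive and that no agent gives two different bundles the same value. Indeed, a small perturbation achieves this while preserving all strict preferences, and a CE of the perturbed market is a CE of the original one. Normalize so that $v_1(M)=v_2(M)=1$.

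Let $\emptyset=P_0,P_1,\dots,P_L=M$ be the bundles that agent $1$ receives in the Pareto optimal allocations, in increasing order of $v_1$. Put $y_t=v_2(P_t)$. By Pareto optimality, $0=y_0<y_1<\dots<y_L=1$. Every allocation is weakly dominated by a Pareto optimal one, so for $t<L$ and every bundle $S$,
\begin{equation}\label{eq:frontier}
v_1(S)>v_1(P_t)\quad\Longrightarrow\quad v_2(S)\ge y_{t+1}.
\end{equation}
For $0\le y<y'\le1$, define $\varphi(y,y')=y'/(1+y'-y)$. Note that $y\le\varphi(y,y')\le y'$ and that $\varphi$ increases with $y'$.

\begin{lemma}[Surcharge prices]\label{lem:surcharge}
If $t<L$, $b>0$ and $y_t\le b<\varphi(y_t,y_{t+1})$, then $(b,1-b)\in\cE$.
\end{lemma}
\begin{proof}
Allocate $P_t$ to agent $1$ and the other goods to agent $2$. Let $\kappa=(1-b)/(1-y_t)\in(0,1]$, and price each good $g$ at $\kappa v_2(g)$. If $P_t$ is nonempty, add a surcharge of $1-\kappa$ to one of its goods. Agent $2$ pays $\kappa(1-y_t)=1-b$, and every bundle that she strictly prefers costs more. Agent $1$ pays at most $\kappa y_t+1-\kappa=b$. By~\eqref{eq:frontier}, every bundle that she strictly prefers costs at least $\kappa y_{t+1}$. The inequality $\kappa y_{t+1}>b$ is equivalent to $b<\varphi(y_t,y_{t+1})$.
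\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call $b$ \emph{bad} if $(b,1-b)\notin\cE$. By symmetry between the agents, it suffices to show that the bad points in $(0,1/2)$ have measure at most $1/6$.

Consider $t$ with $y_t<1/2$, and put $y=y_t$ and $y'=\min\{y_{t+1},1/2\}$. By Lemma~\ref{lem:surcharge} and the monotonicity of $\varphi$, the bad points in $[y,y')$ have measure at most
\[
y'-\varphi(y,y')=(y'-y)\,\frac{y'}{1+y'-y}.
\]
Let $\Psi(s)=s^2/(1+s)$ and $\omega=y+y'+yy'$. Then
\[
\Psi(y')-\Psi(y)=(y'-y)\,\frac{\omega}{1+\omega},
\qquad
\omega(1+y'-y)-y'(1+\omega)=y(1-y-yy')\ge0.
\]
Hence the bad points in $[y,y')$ have measure at most $\Psi(y')-\Psi(y)$. These intervals partition $[0,1/2)$, so the bounds telescope to $\Psi(1/2)=1/6$.
\end{proof}

\subsection{Perturbed Valuations}

\begin{theorem}\label{thm:smooth}
Let $u_1,\dots,u_n$ be positive additive valuations with $u_i(g)\le\beta u_i(M)$ for all $i$ and $g$. Let $0<\eta\le1/n$ and $3600n^2\beta/\eta^2\le\sigma\le1$. Put $v_i(g)=u_i(g)e^{\sigma\zeta_{ig}}$, where the $\zeta_{ig}$ are independent and uniform on $[0,1]$. Then the market with valuations $v_1,\dots,v_n$ satisfies $\Delta_\eta\subseteq\cE$ with probability at least
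\[
1-\frac{131n^3}{\eta}\exp\Bigl(-\frac{\eta}{5n\beta}\Bigr).
\]
\end{theorem}

For fixed $n$ and $\eta$, noise of relative size $O(1/m)$ thus restores existence on $\Delta_\eta$ in the padded markets of Section~\ref{sec:main}. Exponentially small noise does not, by Theorem~\ref{thm:random}.

We use the existence of fractional equilibria~\cite{EG59} in the following form. For positive additive valuations and $b\in\Delta$, there are weights $\alpha_i>0$ and a fractional allocation of all goods with two properties. At the prices $\pi_g=\max_i\alpha_iv_i(g)$, agent $i$ spends exactly $b_i$. She buys only goods with $\alpha_iv_i(g)=\pi_g$.

If the agents' tastes differ, many goods are won by a clear margin. Their prices can be lowered without attracting other agents, and this absorbs the error made in rounding.

\begin{lemma}[Dissimilar agents]\label{lem:dissimilar}
Let the valuations be positive, with $v_i(M)=1$ for all $i$. Let $0<\eta\le1/n$ and $0<\rho\le1$, and suppose that $v_i(g)\le\eta\rho/(8n)$ for all $i$ and $g$. Suppose also that, for all $i\ne j$,
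\begin{itemize}
\item[(a)] the ratios $v_i(g)/v_j(g)$, for $g\in M$, are distinct, and
\item[(b)] for every $t>0$, the goods with $t\le v_i(g)/v_j(g)\le te^\rho$ have total value at most $\eta/(2n)$ to agent $i$.
\end{itemize}
Then $\Delta_\eta\subseteq\cE$.
\end{lemma}
\begin{proof}
Fix $b\in\Delta_\eta$ and a fractional equilibrium as above. We have $\alpha_i=\alpha_iv_i(M)\le\pi(M)=1$. Let $E_i=\{g:\alpha_iv_i(g)=\pi_g\}$, and let $X$ be any allocation with $X_i\subseteq E_i$ for all $i$. Put $\nu=\eta\rho/8$.

By (a), at most $n-1$ goods of $E_i$ belong to another set $E_j$, and each of them has price at most $\nu/n$. The other goods of $E_i$ go entirely to agent $i$ in both the fractional allocation and $X$. Hence $|\pi(X_i)-b_i|\le\nu$. With $\kappa=1-\nu/\eta>0$, and using $b_i\ge\eta$, we get
\begin{equation}\label{eq:excess}
0\le\pi(X_i)-\kappa b_i\le\frac{2\nu b_i}{\eta}=\frac{\rho b_i}4.
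\end{equation}
Let $G_i\subseteq X_i$ be the set of goods with $\alpha_iv_i(g)>e^\rho\alpha_jv_j(g)$ for all $j\ne i$. Applying (b) with $t=\alpha_j/\alpha_i$ for each $j\ne i$ gives $\pi(E_i\setminus G_i)\le\eta/2$. Since $\pi(E_i)\ge b_i$, we have $\pi(G_i)\ge b_i/2$, and so $(1-e^{-\rho})\pi(G_i)\ge\rho b_i/4$.

By~\eqref{eq:excess}, we can therefore multiply the prices in $G_i$ by a factor in $[e^{-\rho},1]$ so that $X_i$ costs exactly $\kappa b_i$. Do this for every agent, and call the new prices $p$. For $g\in X_i$ and $j\ne i$, we have $\alpha_jv_j(g)\le p_g\le\alpha_iv_i(g)$. Thus $X_i$ maximizes $\alpha_iv_i(S)-p(S)$ over all bundles $S$, and every bundle that agent $i$ strictly prefers to $X_i$ costs more than $\kappa b_i$. Hence $(X,p/\kappa)$ is a CE for $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Assume that $u_i(M)=1$, and put $z=\eta/(6n)$ and $\rho=\sigma\eta/(150n)$. The normalized values satisfy
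\[
\frac{v_i(g)}{v_i(M)}\le3u_i(g)\le3\beta\le\frac{\eta\rho}{8n}.
\]
Fix $i\ne j$. The variables $\tau_g=\ln(v_i(g)/v_j(g))$ are independent and have densities bounded by $1/\sigma$. So (a) holds almost surely. For $a\in\Z$, let
\[
Z_a=\sum_{g:\ \tau_g\in[a\rho,(a+2)\rho)}u_i(g),\qquad \mu_a=\mathbb E[Z_a].
\]
Normalizing the valuations shifts all $\tau_g$ by the same amount. Every closed interval of length $\rho$ lies in one of the intervals $[a\rho,(a+2)\rho)$. Hence (b) holds for the pair $(i,j)$ if $Z_a\le z$ for all $a$.

We have $\sum_a\mu_a=2$ and $\mu_a\le2\rho/\sigma$, so $e\mu_a/z\le1/4$. Each $Z_a$ is a sum of independent variables in $[0,\beta]$, and $z\ge\beta$. The Chernoff bound gives
\[
\sum_a\Pr[Z_a\ge z]\le\sum_a\Bigl(\frac{e\mu_a}{z}\Bigr)^{z/\beta}\le\frac{2e}{z}\,4^{1-z/\beta}\le\frac{131n}{\eta}\exp\Bigl(-\frac{\eta}{5n\beta}\Bigr).
\]
A union bound over the ordered pairs and Lemma~\ref{lem:dissimilar} complete the proof.
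\end{proof}

\section{Conclusion and Open Problems}

With three or more additive agents, no distribution over budgets guarantees a competitive equilibrium with any fixed positive probability. With two agents, uniformly random budgets succeed with probability at least $2/3$. Let $\gamma_n$ be the infimum, over all additive markets with $n$ agents, of the fraction of budgets that admit an equilibrium. We have shown that
\[
\gamma_2\ge\frac23,\qquad\gamma_n=0\quad\text{for every }n\ge3.
\]
We have not determined $\gamma_2$. Our markets are obtained by a probabilistic argument, and an explicit family would be of interest. For a fixed number of agents, it also remains to find the smallest size of a market with equilibria for only an $\varepsilon$ fraction of the budgets. Our bounds place it between $\Omega_n(\varepsilon^{-1/(n-1)})$ and $O_n(\varepsilon^{-1}\log\varepsilon^{-1})$ goods.

\section*{Declaration of the Use of AI Tools}
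The results and the text of this paper were produced by an AI system. No proof relies on a computer search or on numerical experiments.

\end{document}
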